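# Collisions of random walks: an exact criterion, stability and instability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a necessary and sufficient first-moment criterion for independent copies of an arbitrary recurrent Markov chain to collide infinitely often. We show that the collision property of a recurrent network is unchanged by finite modifications, answering a question of Z.-Q. Chen. In contrast, it is not a quasi-isometry invariant, even for trees of bounded degree. There is also a bounded-degree graph on which constant-speed walks collide infinitely often but variable-speed walks do not. Finally, we give exact series tests for all spherically symmetric trees of bounded degree and for combs with i.i.d. teeth of arbitrary law.

## 1. Introduction

A graph has the *infinite* (respectively *finite*) *collision property* if two independent random walks, started at the same vertex, almost surely meet infinitely (respectively finitely) often. Krishnapur and Peres [11] discovered that a recurrent graph of bounded degree can have the finite collision property, although the expected number of collisions is infinite.

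### Previous results

Barlow, Peres and Sousi [2] proved that every recurrent graph has one of the two properties. They gave a sufficient condition for infinitely many collisions in terms of effective resistance. They also found the thresholds for power-law combs and for a one-parameter family of spherically symmetric trees, and noted the lack of a simple general criterion for the finite collision property. Their open questions include the following two.

* Does adding finitely many vertices and edges preserve the collision property? (Asked by Z.-Q. Chen.)
* For which laws does a comb with i.i.d. teeth have the infinite collision property? (Raised in [5].)

Hutchcroft and Peres [9] proved that recurrent reversible random graphs have the infinite collision property. Further combs were treated in [4, 6, 7, 8]. For i.i.d. teeth with tail $Cz^{-\gamma}$, there are finitely many collisions if $\gamma<1/3$ (Koops [10]) and infinitely many if $\gamma>1/3$ (De Ambroggio, Ng, Nitzschner and Scali [6]). Astoquillca [1] showed that discrete-time and constant-speed continuous-time walks have the same collision property on bounded-degree graphs, and left the variable-speed case open.

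To our knowledge, the only general necessary and sufficient condition has been positivity of the asymptotic Martin capacity of the diagonal [3], a quadratic variational problem.

### Results

Run $k\ge2$ independent copies of an irreducible Markov chain on a countable set $V$, all started at $o$. A *collision* is a time at which all $k$ copies agree. Two successive collisions $t<t'$ belong to the same *encounter* if no copy visits $o$ during $(t,t']$. Let $\mathcal N$ be the number of encounters.

Let $p_t$ be the transition probabilities, and let $p^\circ_t(x,y)=P_x(X_t=y;\ X_1,\dots,X_t\ne o)$. Put
$$K(x,y)=\sum_{t\ge0}p_t(x,y)^k,\qquad K^\circ(x,y)=\sum_{t\ge 0}p_t^\circ(x,y)^k .$$
A *weight* is a function $\mu:V\to[0,\infty)$. We write $K\mu(x)=\sum_yK(x,y)\mu(y)$.

**Theorem 1 (exact criterion).** For every irreducible recurrent Markov chain and every $k\ge 2$, the following are equivalent.

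1. There are almost surely infinitely many collisions.
2. $E\mathcal N=\infty$.
3. There is a weight $\mu$ such that $K^\circ\mu$ is bounded on the support of $\mu$ and $K\mu(o)=\infty$.
4. Every weight with $\inf_x K\mu(x)>0$ has $K\mu(o)=\infty$.

If these fail, there are almost surely finitely many collisions, and $\mathcal N$ has an exponential tail.

So Pólya's first-moment test becomes exact once encounters are counted in place of collisions. Any weight with $K^\circ\mu\asymp1$ gives an exact series test, and the proof shows that such a weight always exists.

In the remaining theorems $k=2$.

**Theorem 2 (stability).** Let $G$ and $G'$ be infinite, connected, locally finite networks that differ in finitely many vertices, edges and conductances. Then $K(x,y)\asymp K'(x,y)$ uniformly over their common vertices, and $G$ has the finite collision property if and only if $G'$ does. If they are recurrent, the same holds for the infinite collision property.

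Recurrence is needed in the last sentence. Join $n$ to $n+1$ by $2^n$ paths of length two, for every $n\ge0$. This transient bipartite graph has the infinite collision property [11]. After the edge $\{0,1\}$ is added, the two walks end up with opposite parities with positive probability.

**Theorem 3 (instability).**

(a) There is a bounded-degree tree with the infinite collision property which acquires the finite collision property when some of its edges are subdivided once.

(b) There is a recurrent bounded-degree graph with the infinite collision property which acquires the finite collision property when loops are added to make it regular. On this graph, two constant-speed walks (jump rate 1 per vertex) almost surely meet infinitely often. Two variable-speed walks (jump rate 1 per edge) almost surely meet finitely often.

Adding these loops changes no distance and no resistance, and changes volumes by bounded factors. Hence no condition on distances, resistances and volumes that is insensitive to constant factors can characterize the infinite collision property.

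By duality [12, Chapter V], the two standard voter models also differ on the graph in (b). With vertex clocks, the only extremal stationary measures are the two consensus states. With edge clocks there are others.

**Theorem 4 (two classifications).**

(a) An infinite spherically symmetric tree of bounded degree, with $N(n)$ vertices at level $n$, has the infinite collision property if and only if
$$\sum_{n\ge2}\frac{\log n}{n\,N(n)}=\infty .$$

(b) Let $(H_n)_{n\in\mathbb Z}$ be i.i.d. with values in $\{1,2,\dots,\infty\}$. Consider the comb with backbone $\mathbb Z\times\{0\}$ and teeth $\{(n,h):0\le h<H_n\}$. It almost surely has the infinite collision property if
$$\sum_{L\ge1}\frac{1+\mathbb E\log (H_0\wedge L)}{\big(\mathbb E[H_0\wedge L]\big)^{3/2}}=\infty ,$$
and almost surely has the finite collision property otherwise.

The trees of [2] have $N(n)\asymp(\log n)^{1/\beta}$, so (a) recovers their threshold $\beta=1/2$. Part (b) covers every law, including the critical case $\gamma=1/3$. For example, if $\mathbb P(H_0>z)\asymp z^{-1/3}(\log z)^\beta$, there are infinitely many collisions exactly when $\beta\le2/3$.

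## 2. Proof of Theorem 1

We use the zero–one law of [2, Proposition 2.1 and the remark after it]: for a recurrent chain, the probability of infinitely many collisions is 0 or 1. Its proof uses only independence and tail triviality of the copies, so it applies for every $k$. By irreducibility, the common starting point is immaterial.

Part (a) of the next lemma is the last-collision decomposition used in [9].

**Lemma 5.** Consider any irreducible chain.

(a) Let $e(x)$ be the probability that copies started at $x$ have no collision after time 0. If there are almost surely finitely many collisions, then $Ke\equiv1$.

(b) If some weight has $K\mu\ge c>0$ everywhere and $K\mu(o)<\infty$, then there are almost surely finitely many collisions.

*Proof.* For (a), decompose according to the time and place of the last collision.

For (b), give a collision at $y$ the weight $\mu(y)$. By the strong Markov property, the expected total weight of collisions at times $\ge n$ is at least $c\,P(\text{some collision at a time}\ge n)$. This expectation tends to 0, since $K\mu(o)<\infty$. ∎

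For $0<s\le1$ put $K_s(x,y)=\sum_t(s^tp_t(x,y))^k$. The following inequality is the key step.

**Lemma 6.** For all $x,y$,
$$K_s(x,y)\le2^{k-1}\big(K^\circ(x,y)+K_s(o,y)\big).$$

*Proof.* Let $f(j)$ be the probability, starting from $x$, that the first visit to $o$ at a positive time occurs at time $j$. Then
$$p_t(x,y)=p_t^\circ(x,y)+\sum_{j=1}^t f(j)\,p_{t-j}(o,y).$$
Multiply by $s^t$ and take the $\ell^k$ norm in $t$. Since $\sum_j f(j)\le1$, Minkowski's inequality gives
$$K_s(x,y)^{1/k}\le K^\circ(x,y)^{1/k}+K_s(o,y)^{1/k}.\qquad∎$$

For a weight $\mu$, let $Z_s=\sum_ts^{kt}\mu(X_t)\mathbf 1\{t\text{ is a collision}\}$. The Markov property gives
$$EZ_s=K_s\mu(o),\qquad EZ_s^2\le2\,EZ_s\sup_{x:\,\mu(x)>0}K_s\mu(x). \tag{1}$$

*Proof of Theorem 1.* Start all copies at $x$, and let $\tau$ be the first positive time at which one of them is at $o$. By recurrence, $\tau<\infty$. Let $\varepsilon(x)$ be the probability of no collision in $[1,\tau)$. Decomposing at the last collision in $[0,\tau)$, and counting encounters by their last collisions, we obtain
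$$K^\circ\varepsilon\equiv1,\qquad E_x\mathcal N=K\varepsilon(x).$$
Lemma 5(b) gives 1 ⇒ 4. The choice $\mu=\varepsilon$ gives 4 ⇒ 2 and 2 ⇒ 3.

Assume 3. Since $\mu\le K^\circ\mu$, the weight $\mu$ is bounded. Thus $a_s=K_s\mu(o)$ is finite for $s<1$, and it tends to infinity as $s\uparrow1$. By (1) and Lemma 6,
$$EZ_s^2\le2^ka_s(C+a_s).$$
By the Paley–Zygmund inequality, $P(Z_s\ge a_s/2)$ stays bounded below as $s\uparrow1$. So there are infinitely many collisions with positive probability, and the zero–one law gives 1.

Finally, suppose that $E\mathcal N<\infty$, and let $b=\lceil2^k(1+E\mathcal N)\rceil$. Lemma 6 gives $E_x\mathcal N\le b/2$ for every $x$. Encounters begin at stopping times, so $P(\mathcal N>jb)\le2^{-j}$. Each encounter is finite, so there are finitely many collisions. ∎

## 3. Tools for networks

From now on $k=2$. A graph is a network with unit conductances. Let $\pi(x)$ be the total conductance at $x$, a loop being counted once. Put
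$$q_t(x,y)=\frac{p_t(x,y)}{\pi(y)},\qquad g_T=\sum_{t\le T}q_t,\qquad U_z=\sum_{t\ge0}z^tq_t .$$
Write $\mathcal E(\varphi)=\sum_{\{x,y\}}c_{xy}|\varphi(x)-\varphi(y)|^2$ and $\|\varphi\|^2=\sum_x\pi(x)|\varphi(x)|^2$. A superscript $S$ denotes killing on leaving $S$, and $g^S=\sum_tq^S_t$. "Dyadic" means a power of 2. The constants $c,C$ may depend on a degree bound.

**(T1) Heat kernel.** The following facts are standard:

* $q_{2t}(x,x)$ is nonincreasing, and $q_{2t+1}(x,x)\le q_{2t}(x,x)$;
* $q_{a+b}(x,y)^2\le q_{2a}(x,x)\,q_{2b}(y,y)$;
* $g_T(x,y)\le\min\{g_T(x,x),g_T(y,y)\}$.

In particular, $q_t(x,y)\le Ct^{-1}\sqrt{g_{2t}(x,x)g_{2t}(y,y)}$ for $t\ge1$.

**(T2) Collisions of killed walks** [2, Section 3]. In a bounded-degree graph, suppose that $S$ is finite, or that $S\ne V$ and the graph is recurrent. Then for $x\in S$,
$$\sum_t\sum_yp^S_t(x,y)^2\asymp g^S(x,x)=R_{\rm eff}(x,S^c).$$

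**(T3) Dirichlet principle.** For $0<s<1$,
$$U_s(x,x)^{-1}=\min\{s\,\mathcal E(\varphi)+(1-s)\|\varphi\|^2:\ \varphi(x)=1\}.$$
Suppose that every point of a set $A$ is joined to $x$ by a path of total resistance at most $\rho$. Then
$$g_T(x,x)\le16\big(\rho+T/\pi(A)\big). \tag{2}$$
Indeed, for $s=1-1/(2T)$ we have $g_T\le2U_s$, and any $\varphi$ with $\varphi(x)=1$ either is at least $1/2$ on $A$ or has $\mathcal E(\varphi)\ge1/(4\rho)$. In particular, $g_T(x,x)\le C\sqrt T$ in every infinite graph.

**(T4) Lower bound for $K$.** In a graph, let $L_0$ be dyadic or infinite, and let $s=1-L_0^{-2}$. Then
$$K_s(x,y)\ge c\sum_{L\text{ dyadic},\ 2\le L\le L_0/2}L^{-2}\,U_{1-L^{-2}}(x,y)^2 .$$
Indeed, by monotonicity the sum is at most $C\int_0^sU_\sigma(x,y)^2d\sigma$. Now apply Hilbert's inequality $\sum_{t,t'} a_ta_{t'}/(t+t'+1)\le C\sum_t a_t^2$ to $a_t=s^tq_t(x,y)$.

**(T5) Quotients.** If a group of automorphisms has finite orbits, the walk projects to the walk on the network of orbits, with conductances added. Bars denote quantities in this quotient. If $o$ is fixed by the group, then $q_t(o,x)=\bar q_t(o,\bar x)$.

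**(T6) Bare paths.** Consider a recurrent bounded-degree tree rooted at $o$. Write $|x|$ for the level of $x$ and $x\wedge y$ for the last common ancestor. Let $h\ge1$, and suppose that all vertices at distance less than $h$ from $x$ have degree at most 2. If $|y|\le|x|-h$, then
$$K^\circ(x,y)\le C\,|x\wedge y|^2/h^2 .$$

To prove this, note that the walk must reach distance $h$ from $x$ before it can visit $y$. The time this takes is the exit time of simple random walk on $\mathbb Z$ from an interval whose ends are at distance at least $h$. (Reflect at the leaf, if there is one.) By the hitting time theorem, its point probabilities are at most $C/h^2$, so its law has $\ell^2$ norm at most $C/h$. For each of the at most two exit points $z$, we have $\sum_tp_t^\circ(z,y)\le C|x\wedge y|$ when $y\neq o$. Young's inequality gives the claim.

## 4. Proof of Theorem 2

Fix a common vertex $o$. Let $u_t=q_t(o,o)\mathbf 1\{t\text{ even}\}$, and define $u'$ in the same way on $G'$. In this section, constants may depend on $G$ and $G'$.

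**Step 1: $\|u*w\|_2\asymp\|u'*w\|_2$, uniformly over summable sequences $w\ge0$.**

By the spectral theorem, $\hat u(z)=\sum_t u_tz^t$ has the form
$$\hat u(z)=\int_{[0,1]}\frac{\nu(d\xi)}{1-\xi z^2}$$
for a positive measure $\nu$. Fix $z$ with $|z|<1$. The numbers $1-\xi z^2=(1-\xi)+\xi(1-z^2)$ all lie in one closed quadrant, and $\operatorname{Re}(1-z^2)>0$. Therefore, with absolute constants,
$$|\hat u(z)|\asymp\int\frac{\nu(d\xi)}{(1-\xi)+\xi|1-z^2|}\asymp\hat u(s)\asymp U_s(o,o),\qquad s=\sqrt{1-\tfrac12|1-z^2|}.$$
The last comparison follows from (T1).

Next, $U_s(o,o)\asymp U_s'(o,o)$ uniformly in $s$. This is clear for $s\le1/2$. For $s>1/2$, take $\varphi$ on $V$ with $\varphi(o)=1$. Define $\varphi'=\varphi$ on $V\cap V'$ and $\varphi'=1$ on $V'\setminus V$. Each of the finitely many vertices $x\in V$ affected by the modification satisfies $|\varphi(x)-1|^2\le C\mathcal E(\varphi)$, by connectedness. Hence
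$$\mathcal E'(\varphi')\le C\mathcal E(\varphi),\qquad \|\varphi'\|_{G'}^2\le C\|\varphi\|_G^2.$$
Apply (T3), and then exchange the roles of $G$ and $G'$.

Thus $|\hat u|\asymp|\hat u'|$ on the unit disc. Parseval's identity on circles of radius increasing to 1 proves Step 1.

**Step 2: $K\asymp K'$.**

Let $F$ be a finite set containing $o$, all added or deleted vertices, and the endpoints of all changed edges. For a common vertex $x$, let $f_{x,a}(t)$ be the probability that the walk from $x$ first visits $F$ at time $t\ge0$, at the vertex $a$. This is the same in both networks, and it vanishes unless $a$ is a common vertex.

Decompose a path at its first and last visits to $F$, and reverse the final segment. As sequences in $t$,
$$q(x,y)=q^{V\setminus F}(x,y)+\sum_{a,b\in F\cap V\cap V'}f_{x,a}*q(a,b)*f_{y,b}.$$
By irreducibility and (T1), each of the sequences $q(a,b)$ and $u$ is bounded by a constant times a sum of at most two shifts of the other. All terms are nonnegative, so
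$$\|q(x,y)\|_2\asymp\|q^{V\setminus F}(x,y)\|_2+\sum_{a,b}\|u*f_{x,a}*f_{y,b}\|_2 .$$
The same formula holds in $G'$, with $u'$ in place of $u$. Since $K(x,y)=\pi(y)^2\|q(x,y)\|_2^2$, Step 1 gives $K\asymp K'$.

**Step 3: conclusion.**

Suppose that $G$ has the finite collision property. Then $(o,o)$ is transient for the pair of walks, so $K(x,o)\le K(o,o)<\infty$. Take $e$ from Lemma 5(a), and put
$$\mu=e\mathbf 1_{V\cap V'}+\mathbf 1_{\{o\}}.$$
For $y$ in the finite set $V\setminus V'$, irreducibility gives $K(\cdot,y)\le CK(\cdot,o)$. Hence $K\mu\asymp1$. By Step 2, $K'\mu\asymp1$ on $V\cap V'$, and by irreducibility this extends to the finitely many other vertices of $G'$. Lemma 5(b) shows that $G'$ has the finite collision property.

The converse is symmetric. The last assertion of the theorem follows from the zero–one law. ∎

## 5. Proof of Theorem 3

We build a graph in which collisions are governed by a sequence of finite Markov chains that we can choose freely. Large finite pieces attached along a ray at sparse scales also appear in [8]. The theorem is in the spirit of T. Lyons's instability of the Liouville property [13]. All constants $c,C$ in this section are absolute.

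### 5.1 The construction

A *brush* of dyadic size $M\ge16$ and type $\theta\in[2/3,1]$ is a complete binary tree with $M$ leaves, with a *leg* attached at each leaf. A leg is a path on the heights $0,1,\dots,\lceil\theta M\rceil$, height 0 being the leaf, together with the extra edges $\{h,h+3\}$ for $0\le h<M-\lceil\theta M\rceil$. So a leg has exactly $M$ edges, and it is a path when $\theta=1$. The *levels* of a brush are the orbits under the automorphisms of the binary tree, which permute the legs.

A *blueprint* is a finite connected graph $\Gamma$ with degrees at most 3, together with two distinct vertices $a,b$, edge lengths $l(e)\in\{1,2\}$, and types $\theta(v)\in[2/3,1]$ for $v\ne b$.

For an even integer $d$, put $W=2^d$. The *gadget* of $\Gamma$ at scale $d$ is built as follows.

* Replace each edge $e$ by a path (a *wire*) of length $l(e)d$.
* Make $b$ the root of a complete binary tree with $W$ leaves, the *trap*.
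* Make each $v\ne b$ the root of a brush of size $\sqrt W$ and type $\theta(v)$, a *delay*.
* Join each $v\in\Gamma$ by a wire of length $d$ to the root of its own brush of size $W^2$ and type 1, a *sink*.

Let $d_j=2^{2^j}$ and $W_j=2^{d_j}$ for $j\ge2$. An *assembly* starts from the *spine* $\mathbb Z_+$, with $o=0$. At each spine vertex $d_j$ we attach one of two things:

* a gadget at scale $d_j$ whose blueprint has at most $d_j$ vertices, identifying $a$ with $d_j$; or
* only a wire of length $d_j$ ending in a sink of size $W_j^2$.

An assembly is recurrent and bipartite, with degrees at most 8. We call it *plain*. Its *looped* version has loops added so that $\pi\equiv8$.

### 5.2 Only the traps matter

Call a collision *early* if, for some $j$, it takes place in trap $j$ before time $W_j^2$.

**Lemma 7.** In any plain or looped assembly, almost surely all but finitely many collisions are early.

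*Proof.* We use the quotient by the automorphisms of all the binary trees. Let $T\ge2$ be dyadic. The least $j$ with $W_j^2\ge T$ has $d_j\le C\log^2T$. Apply (2), taking for $A$ the leaf level of the binary tree in the sink joined to $d_j$. This gives $g_T(o,o)\le C\log^2T$.

By (T1) and the bound $g_T(x,x)\le C\sqrt T$, every vertex $x$ satisfies
$$k_T(x):=\sum_{T\le t<2T}p_t(o,x)^2\le Cg_{2T}(o,o)\max_{T\le t<2T}q_t(o,x)\le CT^{-2/3}. \tag{3}$$

We claim that every level $\Lambda$ of every brush satisfies
$$\sum_{x\in\Lambda}k_T(x)\le CT^{-1/12}. \tag{4}$$
Let the brush have size $M$, so that $|\Lambda|\le M$. If $T>M^2$, then (4) follows from (3).

If $T\le M^2$, the quotient contains a path of $\lceil\sqrt T/4\rceil$ edges starting at $\Lambda$, each of conductance at least $|\Lambda|$. By (2), $\bar g_{2T}(\Lambda,\Lambda)\le C\sqrt T/|\Lambda|$. By symmetry, $p_t(o,x)\le1/|\Lambda|$ on $\Lambda$. So the left side of (4) is at most
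$$C\bar g_{2T}(o,\Lambda)\le C\sqrt T/|\Lambda|.$$
By (3), it is also at most $C|\Lambda|T^{-2/3}$. The geometric mean of these two bounds gives (4).

By (3), the bound (4) also holds when $\Lambda$ is the whole of trap $j$ and $T\ge W_j^2$.

Let $B_T$ consist of the spine up to $T^{1/100}$ and everything attached there, omitting the traps with $W_j^2>T$. These sets increase with $T$. Say that a collision at a time in $[T,2T)$ is *counted* if it lies in $B_T$. Give it weight $1/h$ if it is at height $h\ge1$ in a leg, and weight 1 otherwise.

The set $B_T$ contains $O(T^{1/50})$ spine vertices, wire vertices and traps. The weights of its brush levels also sum to $O(T^{1/50})$. So the expected total weight of counted collisions is at most
$$C\sum_{T\text{ dyadic}}T^{1/50-1/12}<\infty.$$

Given a counted collision, the expected counted weight from that time on is at least $c$. This is trivial if its weight is 1. At height $h$ in a leg, apply (T2) to the part of that leg with heights in $[1,2h-1]$. As in Lemma 5(b), there are therefore finitely many counted collisions.

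Finally, counting excursions from $o$ shows that a walk passes the spine position $T^{1/100}$ by time $2T$ with probability at most $g_{2T}(o,o)T^{-1/100}$. This is summable over dyadic $T$. Hence all but finitely many collisions are counted or early. ∎

### 5.3 A gadget simulates a finite chain

Let $D_v$ be the delay or trap rooted at $v$, and put $m(v)=\lim_{d\to\infty}\pi(D_v)/W$. The values are:

| | $v\ne b$ | $v=b$ |
|---|---|---|
| plain | $2$ | $4$ |
| looped | $8\theta(v)$ | $16$ |

Let $\xi$ be the continuous-time chain on $\Gamma$, started at $a$, which from $v$ crosses each incident edge $e$ at rate $1/(l(e)m(v))$ and is killed at rate $1/m(v)$. Let $\tau$ be its hitting time of $b$, with $\tau=\infty$ if it is killed first. For two independent copies, put
$$\kappa(x)=P(\tau_1,\tau_2<\infty,\ |\tau_1-\tau_2|<x),\qquad\kappa=\kappa(1)>0 .$$
Partitioning the line into intervals of length $x$ and using Cauchy–Schwarz gives
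$$\kappa(y)\le(2\lceil y/x\rceil+1)\,\kappa(x). \tag{5}$$

In an assembly, let $\sigma_j$ be the first time that either walk visits $d_j$.

**Lemma 8.** Fix a blueprint. If it is used at a sufficiently large index $j$, then the following hold, whatever the rest of the assembly is.

(i) In either version, the probability of an early collision in trap $j$ is at most $C\kappa$.

(ii) In the plain version, given the history up to $\sigma_j$, the probability of a collision during $[\sigma_j,\sigma_{j+1})$ is at least $c\kappa$.

*Proof.* Write $d=d_j$ and $W=W_j$. Let $B$ consist of the spine up to $a$ and all earlier attachments. Then $|B|=2^{O(\sqrt d)}=W^{o(1)}$.

The *nodes* are the vertices of $\Gamma$, the roots of their sinks, and the spine vertex $d_{j+1}$. Nodes outside $\Gamma$ are *terminal*. Start a walk anywhere in $B$, and record the successive changes of node until a terminal node is reached. Measure time in units of $dW$. We claim that this record converges in law to that of $\xi$ as $j\to\infty$, uniformly in the starting point and the rest of the assembly.

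The expected number of steps needed to reach $a$ is $W^{o(1)}$. Between two successive nodes, the expected number of steps outside the sets $D_v$ is also $W^{o(1)}$. Both are negligible.

From $v\in\Gamma$, the next node is chosen with probability proportional to the conductance of the path leading to it. These conductances sum to $(C_v+o(1))/d$, where $C_v=1+\sum_{e\ni v}1/l(e)$. The node $d_{j+1}$ has probability $O(1/d)$.

The number of excursions from $v$ into $D_v$ before the next node is geometric, with mean asymptotic to $2d/C_v$, and is independent of that node. The durations of these excursions are i.i.d. with mean $(m(v)+o(1))W/2$. The quotient of $D_v$ has resistance diameter at most 2, so all mean hitting times of $v$ within $D_v$ are $O(W)$. Hence the durations have second moment $O(W^2)$. By Chebyshev's inequality, the rescaled holding time converges to an exponential variable of mean $m(v)/C_v$. Since $\xi$ makes finitely many jumps, the claim follows.

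(i) If $y$ is the root of a sink, (2) in the quotient gives $g_{W^2}(y,y)\le C$. So a walk at $y$ returns to $\Gamma$ within $W^2$ steps with probability $O(1/d)$. Outside an event of probability $o(1)$, an early collision in trap $j$ therefore requires a time at which both walks have reached $b$ and neither has reached a terminal node.

The upper limit of this probability is at most
$$P(\tau_1,\tau_2<\infty,\ |\tau_1-\tau_2|\le\zeta_1+\zeta_2),$$
where $\zeta_i$ is the remaining lifetime of the $i$th copy of $\xi$ after $\tau_i$. Given that both $\tau_i$ are finite, the $\zeta_i$ are independent of them and have mean at most 16. By (5), the displayed probability is at most $C\kappa$.

(ii) At time $\sigma_j$ both walks are in $B$, at even distance from each other. Fix $\delta>0$. With probability at least $\kappa(\delta)-o(1)$, both reach $b$ before any terminal node, at times differing by an even number $2u<\delta dW$. Condition on their paths up to these times.

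Let $S$ be the trap together with the interiors of the wires at $b$. Then $g^S(b,b)\ge d/4$, and $g^S(x,x)\le2d$ for all $x\in S$. By (2) in the quotient,
$$g_{2u}(b,b)\le16(1+\delta d)\le d/8$$
for $\delta=1/256$ and large $d$.

After its arrival at $b$, kill each walk when it leaves $S$. Let $Z$ count the collisions of the killed walks after both arrivals. Since the graph is bipartite,
$$EZ\ge\sum_{t\ge0}q^S_{2t+2u}(b,b)\ge g^S(b,b)-g_{2u}(b,b)\ge d/8 .$$
By (T2), $E[Z\mid Z>0]\le Cd$. So $P(Z>0)\ge c$. These collisions precede $\sigma_{j+1}$, and $\kappa(\delta)\ge c\kappa$ by (5). ∎

### 5.4 The quantity $\kappa$ is unstable

**Lemma 9.** The ratio $\kappa'/\kappa$ can be made arbitrarily small in each of the following settings.

(a) $\Gamma$ is a path, $\theta\equiv1$, and both versions are plain. The value $\kappa$ corresponds to $l\equiv1$ and $\kappa'$ to $l\equiv2$.

(b) The values $\kappa$ and $\kappa'$ correspond to the plain and looped versions of a single blueprint.

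*Proof.* In (a), let $\Gamma$ be a path of length $\ell$ from $a$ to $b$.

In (b), let $n=2^r$ and $\ell\ge r$. Take two binary trees with $n$ leaves each, rooted at $a$ and at $b$. Join their $i$th leaves by a path of length $\ell$, called *route $i$*. Put $l\equiv1$. Put $\theta=\theta_i:=1-i/(3n)$ in the interior of route $i$, and $\theta=1$ elsewhere.

First consider either blueprint in the plain version with $l\equiv1$. Let $\rho=P(\tau<\infty)$. The distance of $\xi$ from $a$ is a killed birth-and-death chain. Let $J_h$ be the number of jumps between its first visits to $h$ and to $h+1$. Each transition kills the chain with probability at least $1/4$, and moves it forward with probability at least $1/4$. So, given $\tau<\infty$, the $J_h$ are independent, with
$$P(J_h>j)\le4(3/4)^j.$$
Likewise $\tau$ is conditionally a sum of at most $3\ell$ independent variables of bounded variance. Chebyshev's inequality and (5) give
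$$\kappa\ge c\rho^2/\sqrt\ell . \tag{6}$$

(a) Replacing $l\equiv1$ by $l\equiv2$ multiplies the probability of each non-killing jump by at most $3/4$. Hence $\kappa'\le(3/4)^{2\ell}\rho^2$. Let $\ell\to\infty$.

(b) The looped version has the same jump chain, and so the same $\rho$. Condition both copies on reaching $b$. Given the two jump chains, each of $\tau_1,\tau_2$ is a sum of at least $\ell$ independent exponential variables with means in $[c,C]$. The characteristic function of $\tau_1-\tau_2$ is then bounded in modulus by $(1+ct^2)^{-\ell}$. So its density is at most $C/\sqrt\ell$.

Fix $n$ and let $\ell\to\infty$. Let $A_\ell\in[\ell,C\ell]$ be the mean of $\sum_h J_h$. With probability $1-o(1)$,
$$\max_hJ_h\le\log^2\ell\qquad\text{and}\qquad\Big|\sum_h J_h-A_\ell\Big|\le\ell^{2/3}.$$
On this event the chain never backtracks by more than $\log^2\ell$. So all but $O(\log^4\ell)$ of its jumps are made inside a single route $i$, which is uniformly distributed by symmetry. Given such a jump chain, $\tau$ has mean $\frac83\theta_iA_\ell+o(\ell)$ and variance $O(\ell)$.

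If the two copies use different routes, Chebyshev's inequality bounds the conditional probability of $|\tau_1-\tau_2|<1$ by $O(n^2/\ell)$. In all other cases we use the density bound. Therefore
$$\kappa'\le\rho^2\ell^{-1/2}\big(C/n+o(1)\big).$$
Compare this with (6), choosing first $n$ and then $\ell$ large. ∎

### 5.5 Conclusion

In either setting of Lemma 9, choose pairs with $\kappa_i'\le2^{-i}\kappa_i$ for $i\ge1$. Use the $i$th pair at $\lceil1/\kappa_i\rceil$ indices $j$. Choose these sets of indices to be disjoint, and so far out that the blueprint has at most $d_j$ vertices and Lemma 8 applies to both members of the pair. This produces two assemblies $G$ and $G'$.

In $G$, the lower bounds in Lemma 8(ii) have infinite sum. Lévy's conditional Borel–Cantelli lemma gives infinitely many collisions.

In $G'$, the upper bounds in Lemma 8(i) sum to at most $C\sum_i2^{-i}$. So there are finitely many early collisions, and by Lemma 7 finitely many collisions in all.

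In setting (a), $G$ is a tree and $G'$ arises by subdividing some of its edges once. In setting (b), $G'$ is the looped version of $G$.

For continuous time we use two results of [1].

* On a bounded-degree graph, the discrete-time and constant-speed walks have the same collision property (Theorem 1.1 there).
* If $P$ is irreducible and $\inf_xP^2(x,x)>0$, then two $P$-chains from the same state collide infinitely often with positive probability if and only if two chains with generator $P-I$ do (Section 2 there).

Apply the first result to $G$. Apply the second to the walk on $G'$, for which $P^2(x,x)\ge1/8$ and $8(P-I)$ generates the variable-speed walk on $G$. ∎

## 6. Proof of Theorem 4(a)

If $N$ is bounded, the series diverges, and the Green function criterion [2, Theorem 3.1] applies to balls and gives infinitely many collisions.

Otherwise, let $b_0=0$, and let $b_1<b_2<\cdots$ be the positive levels at which the tree branches. Then $N(n)=N_a$ is constant for $b_a<n\le b_{a+1}$, and $2\le N_{a+1}/N_a\le C$. Put $k_a=\log b_{a+1}$ and $k_{-1}=0$. The series in the theorem converges or diverges together with each of
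$$\sum_a\frac{k_a^2-k_{a-1}^2}{N_a},\qquad\sum_a\frac{k_a^2}{N_a},\qquad\sum_a\frac{(k_a-k_{a-1})^2}{N_a}. \tag{7}$$
The first comparison is by integration, and the second by summation by parts. The third follows from Young's inequality and
$$\frac{k_a}{\sqrt{N_a}}\le\sum_{i\le a}2^{-(a-i)/2}\,\frac{k_i-k_{i-1}}{\sqrt{N_i}}.$$

We use the radial quotient, in which the edge $\{n,n+1\}$ has conductance $N(n+1)$.

**Convergent case.** Let $|x|=n$. Decomposing at the hitting time of $n$ gives
$$\|q(o,x)\|_2=\|\bar q(0,n)\|_2\le\|\bar q(n,n)\|_2.$$
Apply (2) with $A=[n,n+L]$ and $\rho_L=\sum_{i=1}^LN(n+i)^{-1}$. Cauchy–Schwarz gives $L^2/\bar\pi(A)\le\rho_L$. So, by (T1), $\bar q_t(n,n)\le C\rho_L/L^2$ for $L^2\le t<4L^2$.

Sum the squares over $t$ and over dyadic $L$, and use Cauchy–Schwarz again. For $b_a\le n\le b_{a+1}$ this gives
$$K(o,x)\le C\sum_{i\ge1}\frac1{i\,N(n+i)^2}\le C\sum_{a'\ge a}\frac{1+k_{a'}}{N_{a'}^2}.$$

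Let $\mu(x)=1/(1+h)$, where $h$ is the distance from $|x|$ to $\{b_0,b_1,\dots\}$. Then $K\mu(x)\ge c$. This is trivial if $h=0$, and otherwise follows from (T2) applied to the open ball of radius $h$ about $x$.

The levels in $(b_a,b_{a+1}]$ carry total weight at most $CN_a(1+k_a)$. Hence
$$K\mu(o)\le C\sum_a(1+k_a)^2/N_a<\infty,$$
and Lemma 5(b) gives the finite collision property.

**Divergent case.** The tree is recurrent. Indeed, $\sum_n1/N(n)<\infty$ would force $N(n)\ge n$ for large $n$, and the series would converge.

We verify condition 3 of Theorem 1. Let $I_a=[4N_ab_a,\ b_{a+1}/4]$ for $a\ge1$. Put $\mu(x)=1/|x|$ if $|x|\in\bigcup_aI_a$, and $\mu(x)=0$ otherwise.

Suppose that $\mu(x)>0$, and let $n=|x|$. By (T2), the vertices at levels above $n/2$ contribute at most $C$ to $K^\circ\mu(x)$. Consider a level $m\le n/2$ with $m\in I_a$. One vertex $y$ at this level has $|x\wedge y|=m$, and all the others have $|x\wedge y|\le b_a\le m/N_a$. By (T6) with $h=\lfloor n/2\rfloor$, this level contributes at most $Cm/n^2$. Summing over $m$ gives $K^\circ\mu(x)\le C$.

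Now let $|x|=m\in I_a$. Let $L\in[m,b_{a+1}/2]$ be dyadic, and put $s=1-L^{-2}$. In (T3), use the radial function that equals 1 on $[0,m]$ and decreases linearly to 0 at $m+L$. This gives $\bar U_s(m,m)\ge cL/N_a$.

The radial walk has outward drift, so its hitting time $\tau_m$ of level $m$ has mean at most $m^2$. By Jensen's inequality,
$$U_s(o,x)=E[s^{\tau_m}]\,\bar U_s(m,m)\ge cL/N_a.$$
Then (T4) gives $K(o,x)\ge cN_a^{-2}\log(b_{a+1}/m)$. Summing over $x$,
$$K\mu(o)\ge c\sum_{a\ge1}\frac{(k_a-k_{a-1}-Ca)_+^2}{N_a}.$$
This is infinite, by (7) and the fact that $\sum_a a^2/N_a<\infty$. ∎

## 7. Proof of Theorem 4(b)

Every comb over $\mathbb Z$ is recurrent. By ergodicity, its collision property is almost surely constant. Let $o=(0,0)$. For dyadic $L$, write
$$v_n=H_n\wedge L,\quad w_n=1+\log v_n,\quad m=\mathbb Ev_0,\quad\ell=\mathbb Ew_0,\quad r=L/\sqrt m\in[\sqrt L,L].$$
Both $m$ and $\ell$ are nondecreasing in $L$, and they at most double when $L$ doubles. So the series in the theorem diverges if and only if
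$$A(L_0):=\sum_{L\text{ dyadic},\ L\le L_0}\ell\,r^3L^{-2}\longrightarrow\infty .$$

**Lemma 10.** There is an absolute $\delta>0$ with the following property. If $L\ge2$, $s=1-L^{-2}$ and $\sum_{|n|\le r}v_n\le10rm$, then $U_s(o,(n,h))\ge cr$ for all $|n|\le\delta r$ and $h<v_n$.

*Proof.* Let $u=U_s(o,\cdot)$. The test function $(1-|n|/r)_+(1-h/L)_+$ in (T3) gives $u(o)\ge cr$.

Since $s\mathcal E(u)\le u(o)$, we have $|u(o)-u(n,0)|^2\le2|n|u(o)$. So $u(n,0)\ge u(o)/2$ for $|n|\le\delta r$.

Finally, $u(n,h)=E[s^\tau]\,u(n,0)$, where $\tau$ is the time needed to descend the tooth. This time is stochastically dominated by the time simple random walk on $\mathbb Z$ takes to go from $L$ to 0. Hence $E[s^\tau]\ge c$. ∎

### Case 1: $m<\sqrt L$ for infinitely many dyadic $L$

For these $L$ we have $r^3L^{-2}\ge L^{1/4}$, so the series diverges. By Markov's inequality, the hypothesis of Lemma 10 holds with probability at least $1/2$. When it holds, (T4) gives
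$$B:=\sum_nK((n,0),o)\ge cL^{1/4}.$$
So $\mathbb P(B=\infty)\ge1/2$.

Suppose that the finite collision property holds almost surely. We use the mass transport argument of [9]. By Lemma 5(a) and stationarity,
$$1\ge\mathbb E\sum_nK(o,(n,0))\,e(n,0)=\mathbb E[B\,e(o)].$$
This is a contradiction, provided that $e(o)>0$ almost surely.

To see that $e(o)>0$, note that the first walk visits $o$ after the last collision. So there is a vertex $y\ne o$, at even distance from $o$, such that walks from $(o,y)$ never collide with positive probability. The pair $(o,y)$ can be reached from $(o,o)$ without a further collision: one walk follows the geodesic to $y$, while the other oscillates along a different edge at $o$.

### Case 2: $m\ge\sqrt L$ for all large dyadic $L$

Call $n\in\mathbb Z$ *$L_1$-good* if the following holds for all dyadic $L\ge L_1$ and all integers $J\ge rL^{-1/8}$. The averages of $(v_i)$ and of $(w_i)$, over each of $[n+1,n+J]$ and $[n-J,n-1]$, are within a factor 2 of $m$ and $\ell$ respectively.

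This event is independent of $H_n$. For large $L$ we have $Jm/L\ge L^{1/8}$ and $J\ge L^{3/8}$. Chernoff's bound, summed over $J$, shows that the condition fails at a given $L$ with probability at most $CL\exp(-cL^{1/8})$. So the probability of being $L_1$-good tends to 1 as $L_1\to\infty$.

Let $\mu(n,h)=1/(h+1)$. This weight corresponds to the dyadic counting in [11]. As before, (T2) gives $K\mu\ge c$.

**Lemma 11.** If $0$ is $L_1$-good, $L_0\ge2$ is dyadic and $s=1-L_0^{-2}$, then $K_s\mu(o)\le CL_1^4+CA(L_0)$.

*Proof.* By Parseval's identity, $K_s\mu(o)$ is at most a constant times the average of $\sum_x\mu(x)|U_z(o,x)|^2$ over the circle $|z|=s$. The comb is bipartite, so $|U_{-z}|=|U_z|$, and we may assume that $\operatorname{Re}z\ge0$.

Put $\lambda=1/z-1$. Then $|\arg\lambda|\le3\pi/4$. Choose a dyadic $L\le L_0$ with $|\lambda|\asymp L^{-2}$. Each $L$ corresponds to a set of $z$ of angular measure $O(L^{-2})$.

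The function $u=U_z(o,\cdot)$ satisfies $z(\mathcal E(u)+\lambda\|u\|^2)=\overline{u(o)}$. Writing $u_n=|u(n,0)|$, we deduce that
$$\mathcal E(u)+L^{-2}\|u\|^2\le Cu_0. \tag{8}$$
In particular $\|u\|\le CL^2$, which handles $L<L_1$. It remains to show that $\sum_x\mu(x)|u(x)|^2\le C\ell r^3$ for $L\ge L_1$.

If $y$ separates $x$ from $o$, then $u(x)=E_x[z^{\tau_y}]\,u(y)$. So $|u|$ is nonincreasing along paths leading away from $o$.

Let $\mathcal E_n$ be the energy of $u$ in tooth $n$. For $h<v_n$ we have $u_n^2\le2|u(n,h)|^2+2L\mathcal E_n$. Summing over $h$ and $n$, and using (8), gives
$$\sum_nv_nu_n^2\le CL^2u_0 .$$

Let $J=\lceil r\rceil$. Suppose that $(\beta_n)_{n\ge1}$ is constant on $[1,J]$ and decreases to 0. Goodness and summation by parts give
$$\sum_n v_n\beta_n\ge\frac m2\sum_n\beta_n,\qquad\sum_n w_n\beta_n\le2\ell\sum_n\beta_n.$$
The first inequality, with $\beta_n=\min(u_n,u_J)^2$, yields
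$$Ju_J^2+\sum_{n>J}u_n^2\le Cr^2u_0 .$$
Hence $u_0^2\le2u_J^2+2J\mathcal E(u)\le Cru_0$, and so $u_0\le Cr$.

In the second inequality, take $\beta_n=u_0^2$ for $n\le J$ and $\beta_n=u_n^2$ for $n>J$. This yields $\sum_{n\ge1}w_nu_n^2\le C\ell r^3$. The same bound holds for negative $n$, and also for $n=0$ because $w_0\le Cr$. Separating the heights below $L$ from the others,
$$\sum_x\mu(x)|u(x)|^2\le C\sum_nw_nu_n^2+\|u\|^2/L\le C\ell r^3+CLr\le C\ell r^3 .\qquad∎$$

**If the series converges.** Almost surely, 0 is $L_1$-good for some $L_1$. Letting $L_0\to\infty$ in Lemma 11 gives $K\mu(o)<\infty$. Lemma 5(b) gives the finite collision property.

**If the series diverges.** Fix $L_1$ so large that sites are good with probability at least $0.9$, and that $\lfloor\delta r\rfloor\ge rL^{-1/8}$ for all $L\ge L_1$. Let $\nu$ be the restriction of $\mu$ to the teeth at good sites. With $s=1-L_0^{-2}$, put
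$$Z=\mathbf 1\{0\text{ is good}\}\sum_ts^{2t}\nu(X_t)\mathbf 1\{X_t=Y_t\}.$$
Expectations below are over both the comb and the walks.

Let $x=(n,h)$ with $n$ good and $h\ge1$. Take $(n,0)$ as the root in the definition of $K^\circ$. Then $K^\circ\mu(x)\le C$. Indeed, heights above $h/2$ contribute at most $C$ by (T2), and each height $h'\le h/2$ contributes at most $Ch'/h^2$ by (T6).

Lemmas 6 and 11 now give $K_s\nu\le CA(L_0)$ on the support of $\nu$, for large $L_0$. By (1),
$$\mathbb EZ^2\le CA(L_0)\,\mathbb EZ.$$

For the first moment, let $L\ge L_1$ and $J=\lfloor\delta r\rfloor$. If 0 is good, the hypothesis of Lemma 10 holds, since $v_0\le L\le rm$. Because the goodness of $n$ is independent of $w_n$,
$$\mathbb E\Big[\mathbf 1\{0\text{ good}\}\sum_{n=1}^Jw_n\mathbf 1\{n\text{ good}\}\Big]\ge0.9\cdot\frac{J\ell}2-0.1\,J\ell\ge cr\ell .$$
By Lemma 10 and (T4), for large $L_0$,
$$\mathbb EZ\ge c\sum_{L\text{ dyadic},\ L_1\le L\le L_0/2}\ell r^3L^{-2}\ge cA(L_0).$$

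The Paley–Zygmund inequality gives $\mathbb P(Z\ge cA(L_0))\ge c$. Now $Z$ is at most the number of collisions, and $A(L_0)\to\infty$. So there are infinitely many collisions with positive probability. The zero–one law and ergodicity complete the proof. ∎
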